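# Cancellation of exponents for finite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cancellation problem for exponents of finite graphs: does $G^K\cong H^K$ force $G\cong H$? We prove that it does, for all $G$ and $H$, exactly when $K$ is not bipartite. A similar law holds for directed graphs and other binary structures. The proof regards an isomorphism $G^K\cong H^K$ as an isomorphism with a parameter between sets with atoms, and eliminates the parameter. Its main step is a bound on supports that makes the relevant sets orbit-finite.

## 1. Introduction

Graphs in this paper are finite and undirected, and may have loops. The *exponential graph* $G^K$ has as vertices all functions from the vertices of $K$ to those of $G$. Two functions $\varphi,\psi$ are adjacent if $\varphi(c)$ and $\psi(d)$ are adjacent whenever $c$ and $d$ are. In particular, the looped vertices of $G^K$ are the homomorphisms from $K$ to $G$. Together with disjoint union and direct product, this operation obeys the usual laws of exponents. We ask whether exponents can also be cancelled.

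**Example 1.1.** Let $G$ and $H$ have vertex set $\mathbb Z_6$. Join $x$ and $y$ in $G$ when $x-y=\pm1$, and in $H$ when $x-y=\pm2$. Thus $G$ is a hexagon and $H$ is a pair of triangles. If $K$ is bipartite, then adding $3$ to the values of a function on one part of $K$ is an isomorphism $G^K\to H^K$. If $K$ is a triangle, there is no such isomorphism, since only $H^K$ has loops. ∎

### Contribution

Our main result says that bipartiteness is the only obstruction: **if $K$ is not bipartite, then $G^K\cong H^K$ implies $G\cong H$** (Theorem 3.8). None of the three graphs has to be connected. We derive this from a cancellation theorem for binary relational structures (Theorem 3.7). That theorem also shows that every nonempty reflexive digraph can be cancelled as an exponent of digraphs.

The key idea is *parameter elimination*, due to Keshvardoost, Klin, Lasota, Ochremiak and Toruńczyk [KKL+19]. They proved that two orbit-finite structures which are isomorphic with parameters are isomorphic without them. We attach one copy of the exponent to each atom, so that an isomorphism of powers becomes an isomorphism with a parameter. The resulting structures are not orbit-finite. The main difficulty is to find an orbit-finite part that remembers the base and is respected by isomorphisms (Theorem 3.4).

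We do not settle the problem for relations of arity three or more, nor for all directed exponents.

### Motivation and related work

Birkhoff [Bir42] asked whether exponents cancel for finite ordered sets. After partial results such as [DR78], this was proved by McKenzie [McK99, McK00]. Related questions about $A^A$ are treated in [FG26, Grä26]. Birkhoff's power contains only the monotone maps, and McKenzie's theorem is neither used nor reproved here.

Lovász [Lov67] introduced the power used in this paper, for arbitrary relational structures. For graphs it has become a basic tool, notably in the refutation of Hedetniemi's conjecture [Shi19]. Lovász also proved that a graph cancels from *products* exactly when it is not bipartite [Lov71]. Cancellation of exponents is formally stronger, since counting homomorphisms from the graphs $X\times K$ shows that $G\times K\cong H\times K$ implies $G^K\cong H^K$. Hammack [Ham21] took up the cancellation of graph exponents and characterized the bases for which the exponent $K_2$ cancels. To our knowledge the problem was open even for the triangle.

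Several ingredients have earlier models. Singling out the component of the constant functions is McKenzie's idea [McK00]. Lemma 5.3 is a weighted relative of the logarithmic property of [DR78] and of Wille's tensor product of concept lattices [Wil85]. The metric argument in Section 6 is in the spirit of unique factorization for Cartesian products [Sab60]. Comparing leading terms in an ordered ring is a standard way to prove cancellation laws.

## 2. Preliminaries

### Binary structures

A *binary signature* has finitely many sorts and finitely many relation symbols. Each symbol has a left sort and a right sort, which may coincide. A *binary structure* $A$ consists of a finite set $A_s$ for each sort $s$ and a relation for each symbol. Digraphs have one sort and one symbol, and graphs are the symmetric digraphs.

A *bigraph* $Y$ has two sorts, its *sides* $L_Y$ and $R_Y$, and one relation $\sim$ between them. Isomorphisms do not exchange sides. In any structure $A$, a symbol $E$ determines a bigraph $E(A)$, whose sides are copies of the left and the right sort of $E$.

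Disjoint unions and direct products are formed sortwise. The empty product has one element in each sort, and all relations hold in it. In the *power* $A^C$, the sort $s$ consists of all functions $C_s\to A_s$. A pair $(\varphi,\psi)$ is $E$-related if $(\varphi(c),\psi(d))$ is $E$-related for every $E$-related pair $(c,d)$. We use the natural identifications
$$A^{C+D}=A^C\times A^D,\qquad (A\times B)^C=A^C\times B^C,\qquad (A^C)^D=A^{C\times D}.$$
The map $A\mapsto E(A)$ commutes with all three operations.

### Components

A bigraph is *connected* if it has an edge and is connected as a bipartite graph. By a *component* we always mean one that contains an edge. In a connected bigraph, any two left vertices are joined by walks of every large even length. Hence products of connected bigraphs are connected, and the components of a product are the products of components.

A structure $C$ is *linked* if its sorts are nonempty and every bigraph $E(C)$ is connected. Examples are:

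- connected bigraphs;
- connected non-bipartite graphs (a loop is an odd cycle);
- nonempty, weakly connected, reflexive digraphs.

Let $K$ be a connected bigraph. An edge of $Y^K$ is a homomorphism $K\to Y$, so it takes values in one component of $Y$. Edges with a common vertex take values in the same component. Thus the components of $Y^K$ are those of the bigraphs $Z^K$, where $Z$ ranges over the components of $Y$.

If $Y$ is connected, the constant functions lie in a single component of $Y^K$. We call it the *main component* and denote it by $Y^{[K]}$. For connected bigraphs, the remarks above give
$$(Y\times Y')^{[K]}=Y^{[K]}\times Y'^{[K]},\qquad (Y^{[K]})^{[K']}=Y^{[K\times K']}.\tag{2.1}$$

### Bicliques

For a set $W$ of vertices on one side of a bigraph $Y$, let $N(W)$ be the set of their *common* neighbours. A *biclique* is a pair $\beta=(U_\beta,V_\beta)$ of nonempty sets $U_\beta\subseteq L_Y$ and $V_\beta\subseteq R_Y$, its sides, such that $V_\beta=N(U_\beta)$ and $U_\beta=N(V_\beta)$. So bicliques are always maximal. If $W\subseteq L_Y$ and $N(W)$ are nonempty, then $(N(N(W)),N(W))$ is a biclique.

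Every edge lies in a biclique, and every biclique lies in a component. We write $\beta\le\gamma$ if $U_\beta\subseteq U_\gamma$, or equivalently $V_\beta\supseteq V_\gamma$.

Common neighbourhoods in products and powers are computed coordinatewise. Therefore the bicliques of $Y\times Y'$ are the products $\beta\times\beta'$ of bicliques. For connected $K$, the bicliques of $Y^K$ are the pairs $(\prod_{c\in L_K}U_c,\ \prod_{d\in R_K}V_d)$ whose factors are nonempty and satisfy
$$V_d=N\Big(\bigcup_{c\sim d}U_c\Big),\qquad U_c=N\Big(\bigcup_{d\sim c}V_d\Big).\tag{2.2}$$
A biclique $\beta$ of $Y$ yields the *constant* biclique $\beta^K$, with $U_c=U_\beta$ and $V_d=V_\beta$ for all $c,d$.

For connected $Y$, let $\Delta(Y)$ be the largest degree of a left vertex. This is also the largest size of a right side $V_\beta$, and we call $\beta$ *wide* if it attains this size. Clearly $\Delta(Y\times Y')=\Delta(Y)\Delta(Y')$.

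**Lemma 2.1.** *Let $Y,K$ be connected. Then $\Delta(Y^{[K]})=\Delta(Y)^{|R_K|}$, and every other component of $Y^K$ has smaller $\Delta$. The wide bicliques of $Y^{[K]}$ are the $\beta^K$ with $\beta$ wide.*

*Proof.* In (2.2), for $c\sim d$ we have $V_d\subseteq N(U_c)$ and $|N(U_c)|\le\Delta(Y)$. So $\prod_d|V_d|\le\Delta(Y)^{|R_K|}$. Equality forces $V_d=N(U_c)$ whenever $c\sim d$. Since $K$ is connected, all $V_d$ then coincide, and the biclique is $\beta^K$ for a wide $\beta$. Conversely, every such $\beta^K$ attains the bound. ∎

### Supports

Let $K_a$, for $a$ in a finite set $S$, be connected bigraphs. For $T\subseteq S$ put $K_T=\prod_{a\in T}K_a$. We say that $T$ *supports* a biclique $\xi$ of $Y^{K_S}$ if $\xi=\zeta^{K_{S-T}}$ for a biclique $\zeta$ of $Y^{K_T}$. For connected $Y$, the biclique $\xi$ then lies in the main component if and only if $\zeta$ does.

By (2.2), $T$ supports $\xi$ exactly when $V_d$ depends only on the $T$-coordinates of $d$. Equivalently, $U_c$ depends only on the $T$-coordinates of $c$. So $\xi$ has a least support, formed by the coordinates on which these functions really depend. Its size is the *dimension* of $\xi$.

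### Orbit-finite sets

Fix a set of *atoms*, divided into $r$ countably infinite colour classes. Let the colour-preserving permutations act on a set $X$. A finite set $S$ of atoms supports $x\in X$ if every such permutation that fixes $S$ pointwise fixes $x$. We assume that every element has a finite support. It then has a least one, whose size is its dimension. Write $X|_S$ for the set of elements supported by $S$.

The set $X$ is *orbit-finite* if it has finitely many orbits. Equivalently, all the sets $X|_S$ are finite and dimensions in $X$ are bounded. See [Boj19] for these facts.

## 3. Parameter elimination

Fix binary structures $A$, $B$ and $C=C_1+\dots+C_r$, where $r\ge1$ and every $C_i$ is linked. Take atoms of $r$ colours. For a finite set $S$ of atoms, put
$$C_S=\prod_{a\in S}C_{\mathrm{colour}(a)},\qquad A[S]=A^{C_S}.$$
If $a_i\notin S$ has colour $i$, then $\prod_iA[S\cup\{a_i\}]=(A^C)^{C_S}$. Hence an isomorphism $f\colon A^C\to B^C$ yields
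$$\prod_{i=1}^rA[S\cup\{a_i\}]\ \cong\ \prod_{i=1}^rB[S\cup\{a_i\}].\tag{3.1}$$

Suppose for a moment that $r=1$. Adding dummy arguments embeds $A[T]$ in $A[S]$ for $T\subseteq S$. In the union of all the $A[S]$, the elements with empty support form $A$ itself. Applying $f$ in a coordinate $a$ gives an isomorphism between the unions for $A$ and for $B$, supported by $\{a\}$. An isomorphism with empty support would restrict to $A\cong B$. This suggests the following theorem, which we state for atoms with equality only, in the language of orbits.

**Theorem 3.1** ([KKL+19, Theorem 3.2]). *Let $r=1$. Consider two relational structures over a finite signature, with orbit-finite universes and relations invariant under all permutations of atoms. If there is a finitely supported isomorphism between them, then there is one with empty support.*

Our unions have unbounded dimension, so we must pass to smaller sets. The constants alone will not do.

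**Example 3.2.** Let $A=B=D^C$, and let $f$ exchange the two arguments of the functions in $A^C=D^{C\times C}$. Then $f$ sends a constant function $C\to A$, whose value is a non-constant element of $D^C$, to a non-constant function. ∎

Let $\mathcal Y$ be the finite set of all components of the bigraphs $E(A)$ and $E(B)$, over all symbols $E$. Let $\mathcal K$ be the finite set of all bigraphs $E(C_i)$. A *$\mathcal K$-product* is a finite, possibly empty, product of members of $\mathcal K$.

A *pointed bigraph* $(Y,\beta)$ is a connected bigraph with a chosen biclique. Pointed bigraphs are multiplied coordinatewise. The *basic* ones are the $(Y^{[K]},\beta^K)$, where $Y\in\mathcal Y$, $\beta$ is a biclique of $Y$, and $K$ is a $\mathcal K$-product.

> A pointed bigraph $(Y,\beta)$ is *tame* if, for some $\mathcal K$-product $K$ and some pointed bigraph $(Y',\beta')$, the product $(Y^{[K]},\beta^K)\times(Y',\beta')$ is isomorphic to a finite product of basic pointed bigraphs.

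A biclique of an arbitrary bigraph is tame if it is tame together with its component. This property is invariant under isomorphism, and all bicliques of members of $\mathcal Y$ have it.

**Lemma 3.3.** *For a $\mathcal K$-product $K$, the biclique $\beta^K$ is tame if and only if $\beta$ is. A product $\beta\times\beta'$ is tame if and only if both factors are.*

*Proof.* By (2.1), the operation $(Y,\beta)\mapsto(Y^{[K']},\beta^{K'})$, for a $\mathcal K$-product $K'$, preserves products and basic pointed bigraphs. So if $K$ witnesses tameness, then so does $K\times K'$. This gives the first statement. It also gives a common witness $K$ for any two tame bicliques, and multiplying the two isomorphisms shows that their product is tame. Conversely, if a product is tame, either factor can be absorbed into $(Y',\beta')$. ∎

The following is our main technical result. It is proved in Section 6.

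**Theorem 3.4.** *There is a number $n$, depending only on $\mathcal Y$ and $\mathcal K$, such that for every $Z\in\mathcal Y$ and every $\mathcal K$-product $K$, all tame bicliques of $Z^{[K]}$ have dimension at most $n$.*

In the simplest case, this and Theorem 3.1 already give cancellation.

**Example 3.5.** Let $A,B,C$ be connected bigraphs, and let $f\colon A^C\to B^C$ be an isomorphism. Collect the tame bicliques of all the $A^{[C_S]}$, identified along the addition of dummy arguments. By Theorem 3.4 they form an orbit-finite set. Equip it with the order $\le$ and with unary predicates recording $|U_\xi|^{1/|L_{C_S}|}$ and $|V_\xi|^{1/|R_{C_S}|}$. Do the same for $B$.

By Lemma 2.1, $f$ maps $A^{[C]}$ onto $B^{[C]}$. Applied in a coordinate $a$, it therefore gives an isomorphism of the two structures supported by $\{a\}$. Theorem 3.1 removes the parameter. Restricting to the elements with empty support, we get an order isomorphism between the bicliques of $A$ and those of $B$ that preserves the sizes of both sides.

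These data determine a connected bigraph. Each left vertex $u$ has a least biclique $\beta_u$ containing it, each right vertex $v$ has a greatest one $\beta^v$, and $u\sim v$ if and only if $\beta_u\le\beta^v$. The number of vertices assigned to each biclique is recovered from the sizes by Möbius inversion. Hence $A\cong B$. ∎

In general, (3.1) mixes $r$ structures with different parameters, and it need not respect main components. We therefore use a counting form of parameter elimination. The construction in [KKL+19] starts from the orbits of largest dimension and from elements whose supports avoid the parameter. Here these elements account for a leading term, which the parameter cannot change.

**Lemma 3.6.** *Let $X,X'$ be orbit-finite sets, and put $e(S)=\#X|_S-\#X'|_S$. If $e$ is not identically zero, then there are a finite set $S$ and atoms $a_i\notin S$ of colours $i=1,\dots,r$ such that the numbers $e(S\cup\{a_i\})$ are all positive or all negative.*

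*Proof.* Suppose that $S$ has $m_i$ atoms of colour $i$. Grouping elements by their least supports gives
$$e(S)=\sum_{k\in\mathbb N^r}c_k\prod_{i=1}^r\binom{m_i}{k_i},$$
with integers $c_k$ independent of $S$. Dimensions are bounded, so this is a nonzero polynomial in $m$, say of degree $g$. Choose $z\in\mathbb N^r$ at which its homogeneous part of degree $g$ takes a value $c\ne0$. For $m=tz$, each number $e(S\cup\{a_i\})$ equals $ct^g+O(t^{g-1})$. Take $t$ large. ∎

In Section 7 we combine Theorem 3.4 with Lemma 3.6 to obtain:

**Theorem 3.7.** *Let $A,B,C$ be binary structures over the same signature, where $C$ is a disjoint union of one or more linked structures. If $A^C\cong B^C$, then $A\cong B$.*

The result for graphs follows with the help of a theorem of Lovász [Lov67]: if $G\times F\cong H\times F$ for finite graphs and $F$ has a loop, then $G\cong H$.

**Theorem 3.8.** *For a finite graph $K$, the implication $G^K\cong H^K\Rightarrow G\cong H$ holds for all finite graphs $G,H$ if and only if $K$ is not bipartite.*

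*Proof.* Example 1.1 deals with bipartite $K$. Let $K$ be non-bipartite, and let $G^K\cong H^K$. Then $G$ and $H$ have equally many vertices. Moreover, $G$ has an edge if and only if $G^K$ does, and likewise for $H$. So we may assume that both have edges.

Each isolated vertex of $K$ contributes the same factor to both powers, namely a complete graph with all loops. By Lovász's theorem we may cancel these factors and assume that $K$ has no isolated vertices.

Let $E$ be the edge symbol. Now $E(K)$ is a disjoint union of connected bigraphs, and $E(G)^{E(K)}\cong E(H)^{E(K)}$. Theorem 3.7 for bigraphs gives $E(G)\cong E(H)$. Thus there are bijections $\lambda,\rho\colon G\to H$ with $x\sim y\iff\lambda x\sim\rho y$. By symmetry of the edge relations, also $x\sim y\iff\rho x\sim\lambda y$.

Write $K=K'+K''$, where $K''$ consists of the bipartite components. Applying $\lambda$ to the values on one part of $K''$, and $\rho$ to those on the other, is an isomorphism $G^{K''}\cong H^{K''}$. This graph has a loop, because $K''$ maps homomorphically to an edge of $G$. Cancelling it leaves $G^{K'}\cong H^{K'}$. Since $K'$ is a nonempty union of linked digraphs, Theorem 3.7 gives $G\cong H$. ∎

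## 4. On the role of the assumptions

In Theorem 3.7, linkedness cannot be weakened to ordinary connectedness, as Example 1.1 shows for $K=K_2$. The next example explains why the bound in Theorem 3.4 is needed.

**Example 4.1.** Let $r=1$. Let $X$ consist of the finite sets of atoms of even size, and $X'$ of those of odd size. Symmetric difference with $\{a\}$ is a bijection $X\to X'$ supported by $\{a\}$. The finite sets $X|_S$ and $X'|_S$ have equal size for every nonempty $S$. Yet only $X$ has an element with empty support. So Theorem 3.1 and Lemma 3.6 both fail when dimensions are unbounded. ∎

The bound, in turn, relies on relations being binary.

**Example 4.2.** Let $A=C=\mathbb Z_2$, with the ternary relation $x+y+z=0$, and define powers in the same way as before. Adding the function $x_1+\dots+x_k$ is an automorphism of $A^{C^k}$. It sends the constant $0$ to a function that depends on all $k$ arguments. Grouping elements with the same neighbours, as bicliques do, does not help, because any two entries of a related triple determine the third. This obstructs our method, but it is not a counterexample to cancellation. ∎

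## 5. Bicliques via their sites

To prove Theorem 3.4 we attach a metric space to every biclique. It acts as a logarithm: it turns products into disjoint unions, and powers into products.

A *similarity* on a finite set is a symmetric function $s$ of two arguments, with values in $[0,1]$, that equals $1$ exactly on the diagonal. Let $\operatorname{dist}(x,y)$ be the minimum of $\sum_i-\log s(x_{i-1},x_i)$ over all sequences leading from $x$ to $y$. This is a metric, with the value $\infty$ allowed. The classes of the relation $\operatorname{dist}<\infty$ are called *blocks*.

On a Cartesian product, the product of similarities yields the sum of the distances. One inequality follows by projecting a sequence, and the other by changing one coordinate at a time.

Fix a biclique $\beta$ of a bigraph $Y$. There is a unique real function $\mu$ on the bicliques above $\beta$ such that
$$\log|U_\gamma|=\sum_{\beta\le\delta\le\gamma}\mu(\delta)\qquad\text{for all }\gamma\ge\beta.\tag{5.1}$$
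A *site* of $(Y,\beta)$ is a biclique $\sigma>\beta$ with $\mu(\sigma)\ne0$.

**Lemma 5.1.** *A biclique $\gamma\ge\beta$ is determined by the set of sites $\sigma\le\gamma$.*

*Proof.* The intersection of $V_\beta$ with all these $V_\sigma$ contains $V_\gamma$. It is therefore the right side of a biclique $\delta$ with $\beta\le\delta\le\gamma$. The same sites lie below $\delta$ and below $\gamma$, so $|U_\delta|=|U_\gamma|$ by (5.1). Hence $\delta=\gamma$. ∎

For sites $\sigma,\tau$, put
$$p(\sigma)=\frac{|V_\sigma|}{|V_\beta|},\qquad p(\sigma,\tau)=\frac{|V_\sigma\cap V_\tau|}{|V_\beta|},\qquad s(\sigma,\tau)=\frac{\log^+\dfrac{p(\sigma,\tau)}{p(\sigma)p(\tau)}}{\sqrt{\log p(\sigma)\,\log p(\tau)}},$$
where $\log^+x=\log\max(1,x)$. Note that $0<p(\sigma)<1$. The numerator of $s$ is at most $-\log p(\sigma)$ and at most $-\log p(\tau)$. It equals both only when $p(\sigma,\tau)=p(\sigma)=p(\tau)$, that is, when $\sigma=\tau$. So $s$ is a similarity.

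Let $\mathcal S(Y,\beta)$ be the set of sites with the resulting metric. It depends only on the component containing $\beta$, and isomorphisms of pointed bigraphs induce isometries.

**Lemma 5.2.** *The space $\mathcal S(Y\times Y',\beta\times\beta')$ consists of the bicliques $\sigma\times\beta'$ and $\beta\times\sigma'$, where $\sigma$ and $\sigma'$ are sites. These form isometric copies of $\mathcal S(Y,\beta)$ and $\mathcal S(Y',\beta')$, at infinite distance from each other.*

*Proof.* Since $\log|U_{\gamma\times\gamma'}|=\log|U_\gamma|+\log|U_{\gamma'}|$, equation (5.1) for the product is solved by
$$\mu(\gamma\times\gamma')=\mu(\gamma)\mathbf 1_{\gamma'=\beta'}+\mathbf 1_{\gamma=\beta}\,\mu(\gamma').$$
This identifies the sites. Within each copy the values of $p$ are unchanged. For sites $x,y$ in different copies, $p(x,y)=p(x)p(y)$, so $s(x,y)=0$. ∎

For a connected bigraph $K$, let $\mathcal N(K)=\{N(c):c\in L_K\}$, with the similarity
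$$s(D,D')=\frac{|D\cap D'|}{\sqrt{|D|\,|D'|}}.$$
All distances in $\mathcal N(K)$ are finite, because $K$ is connected. Neighbourhoods in a product are products of neighbourhoods, so $\mathcal N(K\times K')=\mathcal N(K)\times\mathcal N(K')$, with the sum metric.

For $D\in\mathcal N(K)$ and $\gamma>\beta$, let $D\cdot\gamma$ be the biclique of $Y^K$ with
$$V_d=V_\gamma\ \text{ for }d\in D,\qquad V_d=V_\beta\ \text{ for }d\notin D.$$
To see that it exists, choose $c_0$ with $N(c_0)=D$. Then $\prod_dV_d=N(\prod_cW_c)$, where $W_{c_0}=U_\gamma$ and $W_c=U_\beta$ for $c\ne c_0$. Distinct pairs $(D,\gamma)$ give distinct bicliques, all strictly above $\beta^K$.

Now let $\xi\ge\beta^K$ be any biclique of $Y^K$, written as in (2.2). Each pair $\xi_c=(U_c,N(U_c))$ is a biclique of $Y$ with $\xi_c\ge\beta$, and
$$N(c)\cdot\gamma\le\xi\iff V_d\subseteq V_\gamma\text{ for all }d\sim c\iff\gamma\le\xi_c.\tag{5.2}$$

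**Lemma 5.3.** *The map $(D,\sigma)\mapsto D\cdot\sigma$ is an isometry from $\mathcal N(K)\times\mathcal S(Y,\beta)$, with the sum metric, onto $\mathcal S(Y^K,\beta^K)$.*

*Proof.* Let $m_D>0$ be the number of $c$ with $N(c)=D$. By (5.1) and (5.2), every $\xi\ge\beta^K$ satisfies
$$\log|U_\xi|=\sum_{c\in L_K}\ \sum_{\beta\le\gamma\le\xi_c}\mu(\gamma)=|L_K|\,\mu(\beta)+\sum_{\substack{D,\ \gamma>\beta\\ D\cdot\gamma\le\xi}}m_D\,\mu(\gamma).$$
The solution of (5.1) is unique, so the sites of $(Y^K,\beta^K)$ are exactly the $D\cdot\sigma$ with $\sigma$ a site of $(Y,\beta)$.

Computing coordinatewise, with $0^0=1$, we get
$$p(D\cdot\sigma)=p(\sigma)^{|D|},\qquad\frac{p(D\cdot\sigma,\,D'\cdot\tau)}{p(D\cdot\sigma)\,p(D'\cdot\tau)}=\Big(\frac{p(\sigma,\tau)}{p(\sigma)p(\tau)}\Big)^{|D\cap D'|}.$$
Hence $s(D\cdot\sigma,D'\cdot\tau)=s(D,D')\,s(\sigma,\tau)$, and distances add. ∎

## 6. Proof of Theorem 3.4

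Let $Z\in\mathcal Y$, let $K=\prod_{a\in S}K_a$ with all $K_a\in\mathcal K$, and let $\xi$ be a tame biclique of $Z^{[K]}$. Adding dummy factors to $K$ does not change the dimension of $\xi$. So we may assume that there is an isomorphism
$$g\colon\ \prod_j\big(Y_j^{[Q_j]},\beta_j^{Q_j}\big)\ \longrightarrow\ (Z^{[K]},\xi)\times(Y',\xi'),$$
where $Y_j\in\mathcal Y$ and each $Q_j$ is a $\mathcal K$-product. We shall walk to $\xi$ from a wide biclique in a bounded number of steps, each adding a bounded number of coordinates to the support.

Two bicliques with a common left vertex have a common lower bound. Two with a common right vertex have a common upper bound. Hence the bicliques of a connected bigraph form a connected poset. As $\mathcal Y$ is finite, there is a number $z$, depending only on $\mathcal Y$, such that each $Y_j$ has a sequence of bicliques
$$\beta_{j,0}\le\beta_{j,1}\ge\beta_{j,2}\le\cdots\ \beta_{j,z}=\beta_j$$
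with $\beta_{j,0}$ wide. Repetitions are allowed. Put
$$\alpha_t=\prod_j\beta_{j,t}^{Q_j},\qquad g(\alpha_t)=\xi_t\times\xi'_t,$$
so that $\xi_z=\xi$.

By Lemma 2.1 and multiplicativity of $\Delta$, the biclique $\alpha_0$ is wide. Hence so is $\xi_0$, and by the same lemma $\xi_0$ has dimension $0$. The theorem now follows from $z$ applications of the next claim.

**Claim 6.1.** *If $\xi_t$ has dimension at most $k$, then the dimension of $\xi_{t+1}$ is bounded in terms of $k$, $\mathcal Y$ and $\mathcal K$.*

*Proof.* Exchanging the sides of all bigraphs, including those in $\mathcal Y$ and $\mathcal K$, reverses the order of bicliques and preserves supports. So we may assume that $\beta_{j,t}\le\beta_{j,t+1}$ for all $j$. Choose constants, depending only on $\mathcal Y$ and $\mathcal K$, as follows:

- $b$ bounds the number of bicliques of a member of $\mathcal Y$;
- $\kappa$ bounds the finite distances in the spaces $\mathcal S(Y,\beta)$ with $Y\in\mathcal Y$;
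- $\varepsilon>0$ bounds from below the nonzero distances in the spaces $\mathcal N(K')$ with $K'\in\mathcal K$.

Let $T$ be the least support of $\xi_t$. Put $\tilde Z=Z^{K_T}$ and $\tilde K=K_{S-T}$. Then $Z^K=\tilde Z^{\tilde K}$, and $\xi_t=\zeta^{\tilde K}$ for a biclique $\zeta$ of $\tilde Z$. The size of $\tilde Z$ is bounded in terms of $k$, $\mathcal Y$ and $\mathcal K$.

By Lemmas 5.2 and 5.3, $g$ induces an isometry
$$\bigsqcup_j\ \mathcal N(Q_j)\times\mathcal S(Y_j,\beta_{j,t})\ \longrightarrow\ \big(\mathcal N(\tilde K)\times\mathcal S(\tilde Z,\zeta)\big)\ \sqcup\ \mathcal S(Y',\xi'_t).$$
Fix a block $M'$ of $\mathcal S(\tilde Z,\zeta)$. Distances in the spaces $\mathcal N(\cdot)$ are finite, so $\mathcal N(\tilde K)\times M'$ is a block on the right. It is therefore the image of $\mathcal N(Q_j)\times M$, for some $j$ and some block $M$ of $\mathcal S(Y_j,\beta_{j,t})$.

Consider a point $x=g(D,\sigma)$ of this block. Since $g$ preserves the order of bicliques, (5.2) gives
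$$x\le\xi_{t+1}\iff\sigma\le\beta_{j,t+1}.\tag{6.1}$$
We show that $\sigma$ can be read off from a few coordinates of $x$.

Fix $D_0\in\mathcal N(Q_j)$, and let $y_\tau=g(D_0,\tau)$ for $\tau\in M$. Then
$$\operatorname{dist}(x,y_\tau)=\operatorname{dist}(D,D_0)+\operatorname{dist}(\sigma,\tau),$$
so $\sigma$ is the unique $\tau\in M$ that minimizes $\operatorname{dist}(x,y_\tau)$.

There are at most $b$ points $y_\tau$, and they lie within distance $\kappa$ of each other in
$$\Big(\prod_{a\in S-T}\mathcal N(K_a)\Big)\times M'.$$
Each coordinate $a$ in which two of them differ contributes at least $\varepsilon$ to their distance. So there is a set $T_{M'}\subseteq S-T$ of size at most $b\kappa/\varepsilon$ such that all the $y_\tau$ agree in every coordinate $a\notin T_{M'}$. Such a coordinate of $x$ contributes equally to all the distances $\operatorname{dist}(x,y_\tau)$. It therefore has no influence on $\sigma$, nor, by (6.1), on whether $x\le\xi_{t+1}$.

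Let $T'$ be the union of the sets $T_{M'}$ over all blocks $M'$. The number of blocks is bounded in terms of the size of $\tilde Z$, so $|T'|$ is bounded as required.

View $\xi_{t+1}$ as a biclique of $\tilde Z^{\tilde K}$. By (5.2) and what we have just shown, the set of sites of $(\tilde Z,\zeta)$ below $(\xi_{t+1})_c$ depends only on the $T'$-coordinates of $c$. By Lemma 5.1, so does $(\xi_{t+1})_c$ itself. Hence $T\cup T'$ supports $\xi_{t+1}$ in $Z^K$. ∎

## 7. Proof of Theorem 3.7

Suppose that $A^C\cong B^C$ but $A\not\cong B$. We shall construct a multiplicative invariant that contradicts (3.1). Four claims are stated along the way and proved at the end.

The sorts of $C$ are nonempty, so $|A_s|=|B_s|$ for every $s$. Each $E(C)$ has an edge, so $E(A)$ has an edge exactly when $E(A^C)$ does, and hence exactly when $E(B)$ does. Fix a list $E_1,\dots,E_\ell$ of the symbols that have edges in $A$ and $B$. Let each occur at least as many times as it has components in either structure. Fix also $q\ge1$ that bounds the number of bicliques of any member of $\mathcal Y$.

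### Cells and configurations

A *cell* of a structure $D$ is a tuple $(Y_1,\dots,Y_\ell)$, where $Y_j$ is a component of $E_j(D)$. Its *rank* is $(\Delta(Y_1),\dots,\Delta(Y_\ell))$. Ranks are compared lexicographically.

A *configuration* in this cell is a family $(\beta_{jk})_{j\le\ell,\,k\le q}$, where $\beta_{jk}$ is a tame biclique of $Y_j$. It determines its cell, whose rank we also call the rank of the configuration.

The $2\ell q$ sides of these bicliques are subsets of the sorts of $D$. For each nonempty set $I$ of side positions of a common sort, let $v_I$ be the size of the intersection of the corresponding sides. The vector $v=(v_I)_I$ is the *profile* of the configuration.

A cell $(Y_j)_j$ of $A$ and a cell $(Y'_j)_j$ of $B$ are *alike* if some sort-preserving bijection $A\to B$ maps the edges of $Y_j$ onto those of $Y'_j$, for every $j$. Discard pairs of alike cells, one from $A$ and one from $B$, for as long as possible.

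**Claim 7.1.** *Some cell is not discarded.*

Let $\rho$ be the greatest rank of a remaining cell. Call the remaining cells of rank $\rho$ *critical*.

Every cell of $A[S]$ lies *over* a unique cell $(Y_j)_j$ of $A$, meaning that its $j$-th entry is a component of $Y_j^{E_j(C_S)}$. The *main cell* over $(Y_j)_j$ consists of the main components.

Let $X_A$ be the set of configurations in main cells over the critical cells of $A$. Here $S$ ranges over all finite sets of atoms, and configurations are identified along the addition of dummy arguments. Colour-preserving permutations of atoms act on $X_A$ by renaming arguments. Define $X_B$ likewise. The *normalized profile* of a configuration of $A[S]$ or $B[S]$ has the entries $v_I^{1/|(C_S)_s|}$, where $s$ is the sort of $I$.

**Claim 7.2.** *The set $X_A$ is orbit-finite, and $X_A|_S$ consists of the configurations of $A[S]$ in main cells over critical cells. The normalized profile is well defined on $X_A$ and constant on orbits. The same holds for $X_B$.*

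Thus only finitely many normalized profiles $u$ occur. Let $e_u(S)$ be the number of elements of $X_A|_S$ with normalized profile $u$, minus the corresponding number for $X_B|_S$. Call $u$ *unbalanced* if $e_u$ is not identically zero.

**Claim 7.3.** *Some normalized profile is unbalanced.*

### The invariant

Among the sets $\{I:u_I\ne0\}$ with $u$ unbalanced, choose an inclusion-maximal one, $\mathcal I$, and order it linearly. Among the unbalanced $u$ that give this set, let $u^*$ be the lexicographically greatest.

Let $\Gamma=\mathbb R_{>0}^{\ell}\times\mathbb R_{>0}^{\mathcal I}$, with coordinatewise multiplication and the lexicographic order. This is a totally ordered abelian group. Order the group ring $\mathbb Z[\Gamma]$ by giving each nonzero element the sign of its leading coefficient. Sums and products of positive elements are then positive.

For a structure $D$, define
$$h(D)=\sum_x\big[\operatorname{rank}(x),\,(v_I(x))_{I\in\mathcal I}\big]\ \in\ \mathbb Z[\Gamma],$$
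where $x$ ranges over the configurations of $D$ with $v_I(x)\ne0$ for all $I\in\mathcal I$. Clearly $h(D)\ge0$, and $h$ is invariant under isomorphism.

By Lemma 3.3, the configurations of $D\times D'$ are the products of configurations of $D$ and of $D'$. Ranks and profiles multiply coordinatewise. Hence
$$h(D\times D')=h(D)\,h(D').$$

**Claim 7.4.** *If $e_{u^*}(S)\ne0$, then $h(A[S])-h(B[S])$ has the same sign as $e_{u^*}(S)$.*

Apply Lemma 3.6 to the parts of $X_A$ and $X_B$ with normalized profile $u^*$. We obtain $S$ and $a_1,\dots,a_r$ such that the numbers $e_{u^*}(S\cup\{a_i\})$ have a common sign, say positive. By Claim 7.4,
$$h(A[S\cup\{a_i\}])>h(B[S\cup\{a_i\}])\ge0\qquad\text{for }i=1,\dots,r.$$
Multiplying these inequalities shows that $h$ takes different values on the two sides of (3.1). This contradiction proves Theorem 3.7, subject to the four claims.

*Proof of Claim 7.1.* Suppose that all cells are discarded. By the choice of $E_1,\dots,E_\ell$, some cell of $A$ lists every component of every bigraph $E(A)$. This cell and some cell of $B$ are alike. So a sort-preserving bijection $A\to B$ maps the edges of each $E(A)$ into those of $E(B)$. By the symmetric argument, $E(B)$ has no more edges than $E(A)$. The bijection is therefore an isomorphism, contrary to assumption. ∎

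*Proof of Claim 7.2.* Let $T\subseteq S$. Adding the dummy arguments $S-T$ is injective on bicliques. It preserves and reflects membership in the main component (Section 2) and tameness (Lemma 3.3). So the configurations in a main cell of $A[T]$ correspond exactly to those in the respective main cell of $A[S]$ whose bicliques are all supported by $T$.

It follows that the least support of a configuration is the union of the least supports of its bicliques. This gives the description of $X_A|_S$, which is a finite set. By Theorem 3.4, dimensions in $X_A$ are at most $\ell qn$. Hence $X_A$ is orbit-finite.

Passing from $T$ to $S$ raises an entry $v_I$ of sort $s$ to the power $|(C_{S-T})_s|$, and so leaves the normalized entry unchanged. Renaming atoms does not change it either. ∎

*Proof of Claim 7.3.* Choose a critical cell $(Y_j)_j$ with the largest total number of edges. By symmetry, assume that it is a cell of $A$. All bicliques of each $Y_j$ are tame, so by the choice of $q$ some configuration lists them all. Let $u$ be its profile. Since $A=A[\emptyset]$, this is also its normalized profile.

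Suppose that a configuration in a critical cell $(Y'_j)_j$ of $B$ has profile $u$. By inclusion–exclusion and the equalities $|A_s|=|B_s|$, corresponding regions in the Venn diagrams of the two families of sides have equal sizes. So some sort-preserving bijection $A\to B$ maps each side to the corresponding side.

Every edge of $Y_j$ lies in a listed biclique, so this bijection maps the edges of $Y_j$ into those of $Y'_j$. By the choice of $(Y_j)_j$, it maps them onto those of $Y'_j$, for every $j$. The two cells are then alike, which is impossible since neither was discarded. Hence $e_u(\emptyset)>0$. ∎

*Proof of Claim 7.4.* Consider a discarded pair of cells $(Y_j)_j$ and $(Y'_j)_j$, with a bijection $A\to B$ showing that they are alike. It induces a bijection $A[S]\to B[S]$ that maps each $Y_j^{E_j(C_S)}$ isomorphically onto $(Y'_j)^{E_j(C_S)}$. This matches the configurations over the two cells, and preserves their ranks and profiles. Their contributions to $h(A[S])-h(B[S])$ therefore cancel.

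Let $\rho_S$ be obtained from $\rho$ by raising its $j$-th entry to the power $|R_{E_j(C_S)}|$. Raising coordinates to positive powers preserves the lexicographic order. By Lemma 2.1, every cell over a remaining cell has rank at most $\rho_S$, with equality exactly for the main cells over critical cells.

By Claim 7.2, the terms of rank $\rho_S$ in $h(A[S])-h(B[S])$ therefore sum to
$$\sum_u e_u(S)\,\big[\rho_S,\,(u_I^{\,n_I})_{I\in\mathcal I}\big].$$
Here $n_I=|(C_S)_s|$ for the sort $s$ of $I$, and $u$ ranges over the unbalanced normalized profiles with no zero entry on $\mathcal I$.

By maximality of $\mathcal I$, all these $u$ vanish outside $\mathcal I$. So they give distinct elements of $\Gamma$, and the greatest comes from $u^*$. If $e_{u^*}(S)\ne0$, it is thus the leading coefficient of $h(A[S])-h(B[S])$. ∎
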